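# Probing massive fields through their conservative force with multiband gravitational-wave observations

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how the conservative force of a massive boson can be probed by observing a compact binary in both the millihertz and the ground-based band. Existing multiband forecasts for such fields use dipole radiation. We show that, for comparable charges, the force shifts the merger time by four to six orders of magnitude more, and we derive its marginalized signal-to-noise ratio as a single integral valid for any field mass. For a GW150914-like event, a force of about $10^{-4}$ of gravity can be probed for masses from $2\times10^{-15}$ to $2\times10^{-14}$ eV. The sensitivity reaches $2\times10^{-6}$ if the ground-based detectors also fix the mass ratio and spin. Compared with dipole timing of the same data, the sensitivity to a scalar charge improves by about two to three orders of magnitude above $6\times10^{-15}$ eV, and the mass reach grows about fiftyfold, to nearly $10^{-13}$ eV. The test also works when dipole radiation vanishes. For like charges, the sign of the shift identifies the spin of a sufficiently heavy field.

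## I. Introduction

Many extensions of the standard model and of general relativity (GR) contain light bosons that are sourced by compact objects. In a binary, such a field mediates a force between the bodies and carries energy away as radiation. Both effects change the phase of the emitted gravitational waves (GWs). If the field has mass $\mu$, they begin at different stages. The force acts once the separation is a few times $1/\mu$, whereas dipole radiation requires the orbital frequency to exceed $\mu$, which happens much later.

The force has mostly been studied with ground-based detectors. Its leading-order waveform is known [1,2], and post-Newtonian (PN) corrections have been computed [3–6]. GW170817 limits its strength relative to gravity to $|\alpha|\lesssim10^{-2}$ [5], and the best sensitivity forecast in Ref. [2], for the Einstein Telescope, is $|\alpha|\sim10^{-5}$. Ref. [2] also noted that the force is degenerate with GR when its range is much shorter than the separations seen by the detector. Related studies treat decihertz detectors [7], extreme mass-ratio inspirals and dark binaries [8].

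Some stellar-mass binaries will be observed by LISA for years and then merge in the ground-based band [9]. Comparing the predicted and observed merger times tests the part of the inspiral that neither instrument sees. This comparison has been applied to dipole radiation [10] and to superradiant clouds [11]. Chen, Liu, Zhang and Zhang [12] applied it to massive spin-0 and spin-1 fields. They kept dipole radiation, which enters at $-1$PN order, and set aside the force, which enters at 0PN order. They found a new window at $10^{-16}$–$10^{-15}$ eV, in which the merger time also depends on the spin of the field.

In this work we show that the force gives the stronger multiband signal above that window. PN counting compares two effects at the same frequency, but the force starts earlier, when far more inspiral time remains. We obtain the merger-time shift in closed form, including the self-force that survives when only one body is charged. We then marginalize analytically over the binary parameters, for every $\mu$. The merger-time test is that of Ref. [12], and the Yukawa chirp rate is that of Refs. [1,2]. Our contributions are the hierarchy between the effects, the marginalized sensitivity, and the resulting limits and spin test. We set $G=\hbar=c=1$.

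## II. Inspirals with massive fields

We consider two point particles of masses $m_i$ and charges $Q_i=q_im_i$ on a circular orbit, and write $M=m_1+m_2$, $\nu=m_1m_2/M^2$ and $\Delta q=q_1-q_2$. The fields of spin $s=0$ and $s=1$ are described by

$$
\begin{aligned}
S_0&=-\frac1{8\pi}\int d^4x\sqrt{-g}\,\big[(\nabla\varphi)^2+\mu^2\varphi^2\big]+\sqrt2\sum_iQ_i\int\varphi\,d\tau_i,\\
S_1&=-\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[F_{ab}F^{ab}+2\mu^2A_aA^a\big]+\sum_iQ_i\int A_a\,dx_i^a .
\end{aligned}\tag{1}
$$

With this normalization the dipole flux, and hence the meaning of $\Delta q$, is the same as in Ref. [12]. We work to second order in the charges.

We label the orbital frequency $\Omega=\pi f$ by $R=(M/\Omega^2)^{1/3}$, and define $v=(M/R)^{1/2}$, $x=\mu R$ and

$$f_\mu=\mu/\pi=0.48\,(\mu/10^{-15}\,{\rm eV})\ {\rm Hz}.$$

In GR, the leading-order time to merger is $\tau=5R^4/(256\,\nu M^3)$. The effect of the field is described by a function $\epsilon$, defined by $dt/df=(1+\epsilon)(dt/df)_{\rm GR}$.

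Suppose the attraction at separation $r$ is $m_1m_2[1+Y(r)]/r^2$. Then $\Omega^2=M(1+Y)/r^3$, so $r=R(1+Y/3)$. The orbital energy obeys $dE/dr=m_1m_2(1+Y+rY')/2r^2$, and the quadrupole flux $P$ is proportional to $r^4\Omega^6$. At fixed frequency,

$$
\frac{dE}{dR}=\Big(\frac{dE}{dR}\Big)_{\rm GR}\Big(1+\frac23Y+\frac43RY'\Big),\qquad P=P_{\rm GR}\Big(1+\frac43Y\Big).
$$

Energy balance then gives

$$
\epsilon=-\tfrac23\,(Y-2RY').\tag{2}
$$

Exchange of the field gives $Y=\alpha(1+x)e^{-x}$, with

$$
\alpha=2q_1q_2\quad(s=0),\qquad \alpha=-q_1q_2\quad(s=1).
$$

Therefore

$$
\epsilon_{\rm Y}=-\tfrac23\,\alpha\,(1+x+2x^2)\,e^{-x},\tag{3}
$$

in agreement with Eq. (30) of Ref. [2], whose $\alpha$ has the opposite sign.

Dipole radiation is present for $z=\mu/\Omega<1$. Its flux is $\frac23\Delta q^2\nu^2M^2R^2\Omega^4g_s(z)$ [12,13], so

$$
\epsilon_{\rm dip}=-\frac5{48}\frac{\Delta q^2}{v^2}\,g_s(z),\qquad
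g_0=(1-z^2)^{3/2},\quad g_1=(1-z^2)^{1/2}\Big(1+\frac{z^2}2\Big).\tag{4}
$$

Consider a binary that follows GR at early times. It merges later than GR predicts by $\Delta t=\int\epsilon\,d\tau$. For any force that decays exponentially, Eq. (2) and one integration by parts give

$$
\Delta t=-\frac{15}{32\,\nu M^3}\int_0^\infty R^3\,Y(R)\,dR .\tag{5}
$$

For the Yukawa force we need $\int_0^\infty x^3(1+x)e^{-x}dx=30$. For Eq. (4) we substitute $u=(M\mu)^{1/3}/v$. Adding the self-force derived in Appendix A, we find

$$
\Delta t=-\frac M\nu\left[\frac{225}{16}\frac{\alpha}{(M\mu)^{4}}+C_s\frac{\Delta q^2}{(M\mu)^{10/3}}+K_s\frac{m_1q_1^2+m_2q_2^2}{M\,(M\mu)^{3}}\right].\tag{6}
$$

Here $K_0=45/256$, $K_1=-195/512$, and $C_s=\frac{25}{1536}\int_0^1u^9g_s(u^3)\,du$, which evaluates to

$$
C_0=\frac{25}{9216}\frac{\Gamma(5/3)\Gamma(5/2)}{\Gamma(25/6)}=4.38\times10^{-4},\qquad C_1=\frac83\,C_0 .
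$$

Setting $g_s=1$ gives $5/3072$, the coefficient in Eq. (22) of Ref. [12]. That equation omits the overall factor $M$ required by dimensions. Restoring it changes the $10^{-4}$ in Eq. (23) of that paper to $6\times10^{-3}$.

The first term of Eq. (6) is implicit in the waveform of Ref. [2], as the $180/x^4$ term of the function $F_3$ there. For a heavy field it only redefines the coalescence time, and a second band is needed to measure it. Its size relative to the dipole term is

$$
\left|\frac{\Delta t_{\rm Y}}{\Delta t_{\rm dip}}\right|=\frac{|q_1q_2|}{\Delta q^2}\,(M\mu)^{-2/3}\times\begin{cases}6.4\times10^4,&s=0,\\ 1.2\times10^4,&s=1.\end{cases}\tag{7}
$$

For $M=65M_\odot$ we have $M\mu\simeq10^{-3}f_\mu/{\rm Hz}$. At $f_\mu=10$ Hz the scalar ratio is then $1.4\times10^6\,|q_1q_2|/\Delta q^2$. The coefficient is large because $\tau\propto R^4$, so the shift accumulates around $x\simeq5$, while radiation starts only at $x=(M\mu)^{1/3}$.

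Radiation is not the largest term even when $q_2=0$. The self-force term then exceeds it by the factor $401\,(m_1/M)(M\mu)^{1/3}$ for spin 0, and by the same expression with 326 for spin 1. For $m_1=36M_\odot$ and $f_\mu=10$ Hz, the scalar factor is 48.

Equation (6) omits three kinds of correction:

- PN corrections to the force have relative size $O(M/R)$, with $M/R\simeq M\mu/5$ where the shift accumulates.
- Quadrupole radiation of the new field, and PN corrections to its dipole radiation, change the flux by a fraction $O(q^2)$ for $f>f_\mu/2$. They contribute $O(q^2)\,\tau(f_\mu/2)\propto\mu^{-8/3}$.
- The region $R\lesssim10M$, where the PN expansion fails, lasts about 0.25 s for $M=65M_\odot$. Its contribution is negligible.

We also need the phase when the force acts inside a band. In the stationary phase approximation, $d^2\Psi/df^2=2\pi\,dt/df$. Let $\epsilon=\sum_n\epsilon_nx^n$. Integrating twice, with the true coalescence time $t_c$ and phase $\phi_c$ held fixed, gives

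$$
\delta\Psi=\Psi_{\rm N}\sum_{n\ge0}\frac{10\,\epsilon_nx^n}{(n+5/2)(n+4)},\qquad
\Psi_{\rm N}=\frac{3}{128\,\nu v^5}=\frac35\,(2\pi f\tau).\tag{8}
$$

## III. Single-band observations

The $n=0$ term of Eq. (8) is absorbed by the chirp mass, and $\epsilon_1=0$ for Eq. (3). For $x\ll1$ the measurable phase therefore starts at $-\frac{10}{27}\alpha x^2\Psi_{\rm N}$. For two $1.4M_\odot$ stars at $f=5$ Hz, this is only $6|\alpha|(f_\mu/{\rm Hz})^2$ rad, and it falls as $f^{-3}$. Ground-based sensitivity to the force thus deteriorates as $\mu^{-2}$ toward light fields.

For LISA we use the benchmark of Ref. [12]: $m_1=36M_\odot$, $m_2=29M_\odot$ and $d_L=410$ Mpc, averaged over angles and observed for the last $\tau_i=4$ yr. At the start of the observation,

$$
f_i=0.0172\ {\rm Hz},\qquad \Psi_i\equiv\Psi_{\rm N}(f_i)=8.19\times10^6,\qquad x_i\equiv\mu R_i=1.50\,f_\mu/{\rm Hz}.
$$

Fields with $f_\mu\sim1$–$10$ Hz cannot be radiated in the millihertz band, but their force switches on inside it.

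We model the noise as $S_n=S_i(f/f_i)^2$ for all $f\ge f_i$. Here $S_i=1.83\times10^{-40}\,{\rm Hz}^{-1}$ is the value at $f_i$ of the LISA curve of Ref. [14], which Ref. [12] also uses. For that curve, $S_n/f^2$ decreases monotonically above $f_i$, by a factor of 3.1 in total. Its Fisher matrix therefore lies between ours and 3.1 times ours, so the model overestimates errors by a factor between 1 and 1.8. With chirp mass $\mathcal M$, the model signal-to-noise ratio (SNR) $\rho$ is given by

$$
\rho^2=\frac{\mathcal M^{5/3}}{5\pi^{4/3}d_L^2\,S_i\,f_i^{4/3}}=11.1 .
$$

Let $y=R/R_i=(f/f_i)^{-2/3}$. The weight $f^{-7/3}df/S_n$ is proportional to $y^4dy$. The Fisher product of two phase perturbations is therefore $\rho^2\langle a,b\rangle$, with

$$
\langle a,b\rangle=5\int_0^1y^4\,a(y)\,b(y)\,dy .
$$

Amplitude perturbations are orthogonal to phase perturbations, and we conservatively ignore them.

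Through 1.5PN order [15], changes of the binary parameters add powers $y^a$ to the phase. The time $t_c$ has $a=-3/2$, the phase $\phi_c$ has $a=0$, and the chirp mass has $a=5/2$. The mass ratio and aligned spin enter through $a=1$ and $a=3/2$. Marginalizing over a set of exponents $\{a_k\}$ amounts to applying the projector $\mathcal P$ orthogonal to those powers. It satisfies

$$
\langle y^a,\mathcal Py^b\rangle=\frac{5\,\Pi(a)\,\Pi(b)}{a+b+5},\qquad
\Pi(a)=\prod_k\frac{a-a_k}{a+a_k+5}.\tag{9}
$$

This is the classical Cauchy–Müntz formula [16], and the proof is short. Fix $b\notin\{a_k\}$. The left side is a rational function of $a$ that vanishes at infinity and at each $a_k$. It has at most simple poles, located at $-b-5$ and $-a_k-5$. It is therefore a multiple of $\Pi(a)/(a+b+5)$. Its residue at $a=-b-5$ is 5, and $\Pi(-b-5)=1/\Pi(b)$, which fixes the multiple.

We first keep $t_c$ out of the set $\{a_k\}$ and use

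$$
\text{set A}=\{0,\,1,\,3/2,\,5/2\}.
$$

This set includes spin, which Ref. [12] neglects. Higher PN orders add little freedom. The whole nonspinning 2PN term is $169\,y^{1/2}$ rad, and by Eq. (9) it leaves a residual SNR of only 0.13.

Taking $a=b=-3/2$ in Eq. (9) gives the error with which LISA predicts the merger time:

$$
\sigma_t=\frac{1}{2\pi f_i\,\rho\,\sqrt{5/2}\;\Pi(-3/2)} .\tag{10}
$$

For set A, $\Pi(-3/2)=2/21$ and $\sigma_t=18.4$ s. Even with every other parameter known, and with the curve of Ref. [14] in place of our model, the error is at least 1.0 s. We therefore cannot reproduce the 0.03 s adopted in Ref. [12], and we use Eq. (10) for both the force and the radiation.

Equation (9) says that marginalization acts, inside inner products, as the substitution $y^a\to\Pi(a)y^a$. We may apply it to Eq. (8) term by term, since the series for Eq. (3) is entire and $|\Pi(a)|\le1$ for $a>-5/2$. The coefficient of $\epsilon_nx^n$ becomes a rational function of $n$, with partial fractions

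$$
\frac{10\,\Pi(n+5/2)}{(n+5/2)(n+4)}=-\frac{20}3\,\Pi(-3/2)\sum_m\frac{k_m}{n+m},\qquad k_4=1 .\tag{11}
$$

The index $m$ runs over $4$ and $a_k+15/2$, and Appendix B lists the $k_m$. We now use

$$
\sum_n\frac{\epsilon_nx^n}{n+m}=x^{-m}\int_0^xu^{m-1}\epsilon\,du,\qquad
\Delta t=\frac{4\tau_i}{x_i^4}\int_0^\infty u^3\epsilon\,du .
$$

The substitution turns $\delta\Psi$ into $-2\pi f_i\,\Delta t\;\Pi(-3/2)\,y^{-3/2}\,G(x_iy)$, where

$$
G(x)=\frac{\sum_mk_m\,x^{4-m}\int_0^xu^{m-1}\epsilon(u)\,du}{\int_0^\infty u^3\epsilon(u)\,du}.\tag{12}
$$

The function $G$ does not depend on the binary, on $\alpha$ or on $\mu$, and it tends to 1 at large $x$. Define

$$
\bar G=2\int_0^1y\,G(x_iy)\,dy,\qquad W^2=2\int_0^1y\,G(x_iy)^2\,dy .\tag{13}
$$

Projecting onto the time template shows that the true merger time exceeds the LISA prediction by $\bar G\,\Delta t$. With LISA alone this component is unmeasurable. The remaining residual has

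$$
{\rm SNR}_{\rm LISA}=\frac{|\Delta t|}{\sigma_t}\sqrt{W^2-\bar G^2}.\tag{14}
$$

Table I gives the resulting sensitivity. LISA alone can probe $|\alpha|\sim10^{-4}$ up to $\mu\simeq2\times10^{-14}$ eV, whereas its sensitivity to dipole radiation ends near $2\times10^{-16}$ eV [12].

## IV. Multiband observations

A ground-based detection fixes $t_c$ with an error much smaller than $\sigma_t$. The time component of the residual then becomes observable, and the full norm gives

$$
{\rm SNR}=\frac{|\Delta t|}{\sigma_t}\,W .\tag{15}
$$

The first term of Eq. (6) equals $-720\,\alpha\,\tau_i/x_i^4$. The $1\sigma$ sensitivity to the force at any given mass is therefore

$$
\boxed{\;|\alpha|_{\min}=\frac{\sigma_t}{720\,\tau_i}\,\frac{x_i^4}{W(x_i)}\;}\tag{16}
$$

Because $G$ is analytic and not identically zero, $W>0$ for every $\mu>0$. There is no mass at which the fit absorbs the force completely.

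We consider two cases, neither of which assumes phase coherence between the bands.

**Case A.** The ground-based detectors supply only $t_c$. We use set A, with $\sigma_t=18.4$ s.

**Case B.** They also fix the mass ratio and the aligned spin $\chi$. The set becomes $\{0,5/2\}$, so $\Pi(-3/2)=2/7$ and $\sigma_t=6.15$ s. Applying Eq. (9) to the 1PN and 1.5PN phase shows that errors in these parameters leave residual SNRs of about $45\,\delta\nu/\nu$ and $370\,\delta\chi$. Case B is thus conditional on $\delta\nu/\nu\lesssim10^{-2}$ and $\delta\chi\lesssim10^{-3}$, which would presumably need a third-generation network.

For comparison, the dipole term of Eq. (6) gives, for spin 0,

$$
|\Delta t_{\rm dip}|=5.6\times10^3\,\Delta q^2\,(f_\mu/{\rm Hz})^{-10/3}\ {\rm s}.
$$

We credit the dipole test with this whole shift, by setting $|\Delta t_{\rm dip}|=\sigma_t$.

**Table I.** Forecast $1\sigma$ sensitivities for the benchmark binary. The $\alpha$ columns hold for both spins. The last two columns give the dipole test of Ref. [12] for spin 0 with the same data, and should be multiplied by $3/8$ for spin 1. Entries above 1 are formal and mean that there is no constraint.

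| $f_\mu$ (Hz) | $\mu$ (eV) | $\alpha$, LISA alone | $\alpha$, case A | $\alpha$, case B | $\Delta q^2$, case A | $\Delta q^2$, case B |
|---|---|---|---|---|---|---|
| 1 | $2.1\times10^{-15}$ | $3.5\times10^{-4}$ | $3.5\times10^{-4}$ | $6.8\times10^{-6}$ | $3.3\times10^{-3}$ | $1.1\times10^{-3}$ |
| 3 | $6.2\times10^{-15}$ | $6.1\times10^{-5}$ | $3.9\times10^{-5}$ | $2.4\times10^{-6}$ | 0.13 | 0.043 |
| 10 | $2.1\times10^{-14}$ | $2.3\times10^{-4}$ | $1.2\times10^{-4}$ | $6.7\times10^{-6}$ | 7.1 | 2.4 |
| 30 | $6.2\times10^{-14}$ | $2.8\times10^{-3}$ | $1.5\times10^{-3}$ | $3.0\times10^{-4}$ | 280 | 93 |
| 100 | $2.1\times10^{-13}$ | – | 0.11 | 0.035 | $1.5\times10^4$ | $5\times10^3$ |

Between the tabulated masses the sensitivity weakens somewhat near the zeros of $G$. In case B, for example, it is $2\times10^{-5}$ near $f_\mu=1.6$ Hz.

The gain over dipole timing is measured by $\Delta q^2_{\min}/|q_1q_2|_{\min}$, which does not depend on $\rho$. For spin 0 at $f_\mu=1$, 3, 10 and 30 Hz, it is

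$$
\begin{aligned}
\text{case A:}&\quad 19,\quad 7\times10^3,\quad 1\times10^5,\quad 4\times10^5,\\
\text{case B:}&\quad 320,\quad 4\times10^4,\quad 7\times10^5,\quad 6\times10^5 .
\end{aligned}
$$

The spin-1 gains are smaller by a factor $16/3$. The force is the better probe whenever $|q_1q_2|/\Delta q^2$ exceeds the inverse of the gain. This includes $\Delta q=0$, where dipole radiation gives no signal in either band.

The mass reach grows accordingly. For scalar charges with $q_1q_2\sim\Delta q^2\sim10^{-3}$ in case A, dipole timing reaches $1.4\times10^{-15}$ eV. Equation (16) reaches $7\times10^{-14}$ eV.

Any relation between charge and mass converts Table I into a limit on $\Delta q$ itself. As an example, take a scalar with $q_i\propto m_i^{-2}$, so that $q_1q_2=5.3\,\Delta q^2$. At $f_\mu=3$ Hz we obtain

$$
|\Delta q|_{\min}=1.9\times10^{-3}\ \text{(case A)},\qquad 5\times10^{-4}\ \text{(case B)}.
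$$

Dipole timing gives 0.36 and 0.21 in the two cases, and would give $1.4\times10^{-2}$ even with a timing error of 0.03 s. The ground-based forecast of Ref. [12] at this mass is $10^{-2}$.

We can also compare with earlier work on the force, keeping in mind that it concerns neutron stars, whose charges may differ. For $f_\mu=3$–$10$ Hz, case A is about two orders of magnitude below the GW170817 limit [5]. At 1, 3 and 10 Hz, case B is below the best value of $10^{-5}$ forecast in Ref. [2]. It achieves this at masses where the ground-based signal is suppressed by $x^2$.

Finally, we consider the spin of the field. Dipole radiation always advances the merger, and $C_1/C_0=8/3$. A vector of mass $\mu$ therefore gives the same dipole shift as a scalar of mass $(3/8)^{3/10}\mu=0.75\mu$. Distinguishing them by the merger time, as proposed in Ref. [12], requires independent knowledge of both $\Delta q$ and $\mu$.

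The force distinguishes them by a sign. Like charges attract through a scalar and repel through a vector. By Eq. (6), the merger is early for spin 0 and late for spin 1. The observed offset is $\bar G\Delta t$, and Appendix B shows that $\bar G>0$ for $x_i\ge30$ in case A and for $x_i\ge3$ in case B. For like charges with $\mu\gtrsim4\times10^{-14}$ eV and $\mu\gtrsim4\times10^{-15}$ eV respectively, the sign of the offset thus gives the spin, without the values of the mass or the charges. Opposite charges would reverse the sign. They also imply $\Delta q^2\ge4|q_1q_2|$, which can be tested through dipole radiation on the ground.

## V. Conclusion and Discussion

We have shown that the conservative force of a massive field dominates its effect on the merger time of a binary with comparable charges. Equation (6) gives the shift, and Eq. (16) gives the marginalized sensitivity at any mass. With the source and detector of Ref. [12], they extend the multiband window from about $10^{-15}$ eV to nearly $10^{-13}$ eV.

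The improvement has two limits. First, for $f_\mu$ below a few tenths of a hertz, dipole radiation remains the stronger probe unless $\Delta q$ is small compared with the charges. Second, the limits on $\alpha$ require both bodies to be charged. With one charged body the self-force still exceeds the dipole shift, but it is only $124\,q_1^2$ s for a scalar at $f_\mu=10$ Hz. For this benchmark it does not compete with a ground-based search for dipole radiation. We have also not compared our results with decihertz forecasts [7], which assume an additional detector.

Our numbers are Fisher forecasts at a modest SNR, and should eventually be checked by a full Bayesian analysis. Like Ref. [12], we assume circular orbits and average over angles, which leaves out the uncertainty in arrival time caused by the sky position. We also impose no upper cutoff on the LISA band. We estimate that a cutoff at 1 Hz would raise $\sigma_t$ by about 20% in case A. For a heavy field, additional timing errors affect the force and dipole tests equally and leave Eq. (7) unchanged.

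Other effects can be added to Eq. (9) as further exponents. A small eccentricity has $a=17/3$, and a constant acceleration of the center of mass has $a=13/2$. They increase $\sigma_t$ by factors of $55/43$ and $5/4$, and would weaken the entries with $x_i\lesssim15$ by more. Several events would help to separate such effects from a new force, whose shift scales as $\alpha/(\nu M^3\mu^4)$.

## Appendix A: Self-force

The field of body 1 carries stress-energy out to distances of order $1/\mu$, and the measured mass $m_1$ includes all of it. The Newtonian potential is sourced by the active density $\varrho=T_{00}+\sum_jT_{jj}$. By the shell theorem, the companion is not attracted by the part $M_{\rm out}(R)$ that lies outside its orbit. Hence $Y=-M_{\rm out}/m_1$.

For spin 0, $\varphi=\sqrt2\,Q_1e^{-\mu r}/r$ and $\varrho=-\mu^2\varphi^2/4\pi$. Then $M_{\rm out}=-Q_1^2\mu e^{-2x}$, and

$$
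Y=q_1^2m_1\mu\,e^{-2x}.\tag{A1}
$$

For spin 1, $A^0=Q_1e^{-\mu r}/r$ and $\varrho=[(\partial_rA^0)^2+2\mu^2(A^0)^2]/4\pi$. Then

$$
M_{\rm out}=Q_1^2\int_R^\infty\Big(\frac1{r^2}+\frac{2\mu}r+3\mu^2\Big)e^{-2\mu r}dr,\qquad
Y=-q_1^2m_1\mu\Big(\frac1x+\frac32\Big)e^{-2x}.\tag{A2}
$$

As $\mu\to0$, Eq. (A2) becomes the Reissner–Nordström repulsion $Q_1^2m_2/R^3$. Scalar terms of this order belong to the 1PN dynamics studied in Refs. [3,4].

The static treatment holds for $x\sim1$, because $\Omega^2/\mu^2=M\mu/x^3\ll1$ there. A spherical cloud contributes to the trace-free mass quadrupole only through its total mass, so Eq. (2) applies. Inserting

$$
\int_0^\infty x^3e^{-2x}dx=\frac38,\qquad \int_0^\infty x^3\Big(\frac1x+\frac32\Big)e^{-2x}dx=\frac{13}{16}
$$

into Eq. (5), and adding the contribution of body 2, gives $K_0=45/256$ and $K_1=-195/512$.

These values apply to the linear couplings in Eq. (1). A charge induced on the companion contributes at the same order and changes $K_s$. This happens, for example, for a Proca field near a horizon [17]. It does not affect the first term of Eq. (6).

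## Appendix B: Evaluation of the marginalized signal

The residues in Eq. (11) are

$$
\begin{aligned}
\text{A:}&\quad m=\big(4,\tfrac{15}2,\tfrac{17}2,9,10\big),&k_m&=\big(1,-351,\tfrac{4165}2,-2268,\tfrac{1071}2\big),\\
\text{B:}&\quad m=\big(4,\tfrac{15}2,10\big),&k_m&=\big(1,-\tfrac92,\tfrac72\big).
\end{aligned}
$$

In both cases $\sum_mk_m/m=0$, which expresses that the chirp mass absorbs a constant $\epsilon$.

For Eq. (3), the following identity can be checked by differentiation:

$$
\int_0^xu^{m-1}(1+u+2u^2)e^{-u}du=x^me^{-x}\left[\frac{1+x}m+\frac{2m+1}{m(m+2)}\sum_{j\ge0}\frac{x^{j+2}}{(m+3)_j}\right].
$$

Here $(\cdot)_j$ is the rising factorial. The first term in the bracket cancels in the sum over $m$. Since $\int_0^\infty u^3(1+u+2u^2)e^{-u}du=270$, Eq. (12) becomes

$$
G(x)=e^{-x}\sum_{n\ge6}\gamma_n\frac{x^n}{n!},\qquad
\gamma_n=\frac83\sum_mk_m\frac{2m+1}{m(m+2)}\prod_{l=7}^n\frac{l}{l+m-4}.\tag{B1}
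$$

For large $x$, up to exponentially small terms,

$$
G(x)\simeq\sum_mk_m\,\frac{(m+1)(2m+1)\,\Gamma(m)}{270\,x^{m-4}}.\tag{B2}
$$

The values below were obtained by hand, from Eq. (B1) for $x\le15$ and from Eq. (B2) above that.

| $x$ | 1.5 | 3 | 4.5 | 6 | 9 | 12 | 15 | 21 | 30 | 45 |
|---|---|---|---|---|---|---|---|---|---|---|
| $G$, case A | $1.04\times10^{-5}$ | 0.00115 | 0.0039 | −0.0015 | −0.060 | −0.114 | −0.084 | 0.156 | 0.515 | 0.803 |
| $G$, case B | $-1.06\times10^{-4}$ | 0.0024 | 0.030 | 0.105 | 0.361 | 0.606 | 0.767 | 0.913 | 0.973 | 0.993 |

Quadrature of Eq. (13) on finer grids gives the following values, accurate to about two digits. With Eqs. (14) and (16) they yield Table I.

| $x_i$ | 1.5 | 4.5 | 15 | 45 | 150 |
|---|---|---|---|---|---|
| $W$, case A | $3.0\times10^{-6}$ | $2.14\times10^{-3}$ | 0.082 | 0.55 | 0.94 |
| $\bar G$, case A | $3\times10^{-7}$ | $1.65\times10^{-3}$ | −0.070 | 0.46 | 0.92 |
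| $W$, case B | $5.1\times10^{-5}$ | 0.0118 | 0.51 | 0.92 | 0.99 |

It remains to fix the sign of $\bar G$. In case B, $\gamma_6<0$ and $\gamma_n>0$ for all $n\ge7$. By Descartes' rule, $G$ has a single positive zero, which lies at $x\simeq2.2$. The integral $\int_0^{x_i}xG\,dx$ increases beyond that point and is already positive at $x_i=3$.

In case A, the sequence $\gamma_n$ changes sign three times and is positive for $n\ge19$. The three zeros of $G$ lie near $x=1.3$, 6 and 17.5. The same integral increases beyond the last zero and is positive at $x_i=30$. This gives the ranges used in Sec. IV.
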